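\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Opposite newforms and the functional equation]{Opposite conductor-one newforms and the local functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zhang computed the Rankin--Selberg integral of the opposite newforms in two tempered representations of $\GL_{n+1}(F)$ and $\GL_n(F)$, both of conductor one and trivial central character, over a $p$-adic field $F$. We give a simpler proof of their formula. A support estimate and the local functional equation force the integral to be a monomial times the $L$-factor, and the same argument for $\GL_{n+1}\times\GL_1$ finds the coefficient. No Hecke operators or explicit formulas for Whittaker functions are used.
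\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb Q_p$. We write $\fo$ for its valuation ring, $\fp=\varpi\fo$ for the maximal ideal, $q$ for the order of $\fo/\fp$, and $v$ for the valuation, so that $\abs{t}_F=q^{-v(t)}$. Put
\[
G_r:=\GL_r(F),\qquad K_r:=\GL_r(\fo).
\]
Inside $G_r$ we have the upper unitriangular subgroup $N_r$, the diagonal torus $A_r$, the identity matrix $1_r$ and the anti-diagonal permutation matrix $w_r$. Let $K_{c,r}$ consist of the elements of $K_r$ with last row congruent to $(0,\ldots,0,1)$ modulo $\fp^c$. An irreducible generic representation of $G_r$ has nonzero $K_{c,r}$-fixed vectors for large $c$. The least such $c$ is its conductor, and the fixed vectors at that level form the line of newforms \cite{JPSS81,J}.

Choose a character $\psi$ of $F$ that is trivial on $\fo$ but not on $\fp^{-1}$, and set $\psi_r(u):=\psi\bigl((-1)^r\sum_i u_{i,i+1}\bigr)$ for $u\in N_r$. Given irreducible generic representations $\Pi_r$ of $G_r$ and Whittaker functions $W_r\in\CW(\Pi_r,\psi_r)$, for $r=n,n+1$, the Rankin--Selberg integral of \cite{JPSS} is
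\[
Z(s,W_{n+1},W_n):=\int_{N_n\bs G_n}W_{n+1}\begin{pmatrix}g\\&1\end{pmatrix}W_n(g)\abs{\det g}_F^{s-\frac12}\,\dd g .
\]
In Iwasawa coordinates $g=uak$ the measure is $\delta_n^{-1}(a)\,\dd a\,\dd k$, where $\delta_n$ is the modular character of $N_nA_n$, and $A_n\cap K_n$ and $K_n$ have volume one.

For unramified $\Pi_n$, the two newforms represent the factor $L(s,\Pi_{n+1}\times\Pi_n)$; see \cite{JPSS81,J,Matringe}. For ramified $\Pi_n$ their integral is zero, as one sees by integrating over $K_n$ first. Liu and Zhang \cite{LZ} found that in conductor one this is cured by translating both newforms by the long Weyl elements.

To state their result, let $n\geq2$, and suppose that $\Pi_n$ and $\Pi_{n+1}$ are tempered, of conductor one, and trivial on the center. Their $L$-parameters then have the shape
\begin{equation}\label{param}
\phi_{\Pi_{n+1}}=(\St_2\otimes\chi)\oplus\bigoplus_{i=1}^{n-1}\chi_i,
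\qquad
\phi_{\Pi_n}=(\St_2\otimes\xi)\oplus\bigoplus_{i=1}^{n-2}\xi_i,
\end{equation}
where $\St_2$ is the Steinberg parameter and all the characters are unitary and unramified (see \S\ref{sec:factors}). Let $W_r^\circ\in\CW(\Pi_r,\psi_r)$ be the newform with $W_r^\circ(1_r)=1$. The \emph{opposite newform} is
\[
W_r^-(g):=W_r^\circ(gw_r).
\]
It spans the line fixed by $K_{1,r}^-:=w_rK_{1,r}w_r^{-1}$, and $W_r^-(w_r)=1$.

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{thm:main}
For $\Pi_{n+1}$ and $\Pi_n$ as in \eqref{param}, there is an equality of rational functions of $q^s$
\[
Z(s,W_{n+1}^-,W_n^-)=-\frac{\chi(\varpi)\,q^{ns-\frac12}}{\#\mathbb P^{n-1}(\mathbb F_q)}\,L(s,\Pi_{n+1}\times\Pi_n).
\]
The value at $s=\frac12$ is finite and nonzero.
\end{theorem}

From this theorem Liu and Zhang deduce a case of a conjecture of Disegni and Zhang \cite[Conjecture 3.6.10]{DZ} on local relative characters. We do not revisit that application.

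The proof in \cite{LZ} starts from a formula of Booker, Krishnamurthy and Lee \cite{BKL}, which rests on the explicit values of Whittaker newforms \cite{Matringe,Miyauchi} and the Cauchy identity. It then passes to the opposite newforms by means of three Hecke eigenvalues and two coset sums, each split into two cases. Our proof needs none of these steps. The quotient of the integral by the $L$-factor is a Laurent polynomial in $q^{-s}$. The support of $W_{n+1}^-$ bounds its exponents from below by $-n$. The same support estimate, applied on the other side of the functional equation, bounds them from above by $-n$. So only one term survives, and it comes from a single double coset.

Comparing exponents across the functional equation is an old device. It appears in the theory of the conductor \cite{JPSS81}, and Nelson, Pitale and Saha \cite{NPS} use it to evaluate local integrals for $\GL_2\times\GL_2$. The closest work in method is that of Karameris \cite{K}, who determines Rankin--Selberg integrals of parahoric-fixed vectors from their lowest coefficient, the conductor and the functional equation. There the larger parahoric arises from the smaller by appending blocks of size one, whereas here the block sizes are $(1,n)$ and $(1,n-1)$. What we add is the observation that the two bounds also meet for opposite newforms, and the resulting proof of Theorem \ref{thm:main}.

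In \S\ref{sec2} we recall the functional equations and prove the support estimate. In \S\ref{sec3} we compute the one value of a Whittaker function that is needed. The theorem is proved in \S\ref{sec4}.

\section{Preliminaries}\label{sec2}

We put $X:=q^{-s}$, and normalize the Haar measures on $F$ and $F^\times$ so that $\fo$ and $\fo^\times$ have volume one.

\subsection{Local factors}\label{sec:factors}
The local Langlands correspondence preserves $L$- and $\varepsilon$-factors of pairs \cite{HT,H}. We take $\varepsilon$-factors with respect to the character $x\mapsto\psi((-1)^{n+1}x)$, and omit it from the notation.

The shape \eqref{param} is \cite[Lemma 3.6.1]{DZ}, and the reason is brief. A parameter of Artin conductor one has exactly one indecomposable summand that is not an unramified character. This summand is either a ramified character, which the trivial determinant excludes, or an unramified twist of $\St_2$.

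Let $\St_m$ be the $m$-dimensional Steinberg parameter and $\mu$ an unramified character. By \cite[\S4.1]{T},
\[
L(s,\St_m\otimes\mu)=\bigl(1-\mu(\varpi)q^{\frac{1-m}{2}}X\bigr)^{-1},\qquad
\varepsilon(s,\St_m\otimes\mu)=\bigl(-\mu(\varpi)q^{\frac12}X\bigr)^{m-1}.
\]
Since $\St_2\otimes\St_2=\St_3\oplus\St_1$, the parameter $\phi_{\Pi_{n+1}}\otimes\phi_{\Pi_n}$ is a sum of unitary unramified twists of one $\St_3$, of $2n-3$ copies of $\St_2$, and of copies of $\St_1$. Therefore
\begin{equation}\label{eps}
\varepsilon(s,\Pi_{n+1})=-\chi(\varpi)q^{\frac12}X,\qquad
\varepsilon(s,\Pi_{n+1}\times\Pi_n)\in\C^\times\cdot X^{2n-1},
\end{equation}
and $L(s,\Pi_{n+1}\times\Pi_n)$ has neither a zero nor a pole at $s=\frac12$.

\subsection{Functional equations}
For $W\in\CW(\Pi_r,\psi_r)$, the function $\widetilde W(g):=W(w_r\,{}^{\rm t}g^{-1})$ lies in $\CW(\Pi_r^\vee,\psi_r^{-1})$. For $r=n+1$, with $x$ a column vector, define
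\begin{align*}
\Psi(s,W)&:=\int_{F^\times}\int_{F^{n-1}}W\begin{pmatrix}t\\x&1_{n-1}\\&&1\end{pmatrix}\abs{t}_F^{s-\frac n2}\,\dd x\,\dd^\times t,\\
\Psi'(s,\widetilde W)&:=\int_{F^\times}\widetilde W\begin{pmatrix}t\\&w_n\end{pmatrix}\abs{t}_F^{s-\frac n2}\,\dd^\times t .
\end{align*}
We use two cases of the basic theorem on Rankin--Selberg integrals. The second is the case of $\Pi_{n+1}$ and the trivial character of $G_1$, with the index $j$ of \cite[\S2.4]{JPSS} equal to $n-1$. No sign appears, because the central characters are trivial.

\begin{theorem}[{\cite[Theorem 2.7]{JPSS}}]\label{thm:FE}
Let $W\in\CW(\Pi_{n+1},\psi_{n+1})$ and $W'\in\CW(\Pi_n,\psi_n)$. The integrals $Z$, $\Psi$ and $\Psi'$ converge absolutely when their first argument has large real part, and they continue to rational functions. They satisfy
\begin{align}
\frac{Z(1-s,\widetilde W,\widetilde{W'})}{L(1-s,\Pi_{n+1}^\vee\times\Pi_n^\vee)}
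&=\varepsilon(s,\Pi_{n+1}\times\Pi_n)\,\frac{Z(s,W,W')}{L(s,\Pi_{n+1}\times\Pi_n)},\label{FEn}\\
\frac{\Psi'(1-s,\widetilde W)}{L(1-s,\Pi_{n+1}^\vee)}
&=\varepsilon(s,\Pi_{n+1})\,\frac{\Psi(s,W)}{L(s,\Pi_{n+1})},\label{FE1}
\end{align}
and all four quotients belong to $\C[X,X^{-1}]$.
\end{theorem}

Splitting the integrals according to $m=v(\det g)$ or $m=v(t)$ expands the numerators on the right as series in the powers $X^m$, and those on the left as series in the powers $X^{-m}$. The inverse $L$-factors are polynomials with constant term one, in $X$ on the right and in $X^{-1}$ on the left. Thus \emph{each quotient on the right has the same lowest term in $X$ as its numerator, and each quotient on the left has the same highest term as its numerator.}

\subsection{Supports}
Consider the parahoric subgroup
\[
J_r:=\fo^\times K_{1,r}^-=\{k\in K_r: k_{1,l}\in\fp\text{ for }2\leq l\leq r\}.
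\]
It fixes $W_r^-$, and $\diag(J_n,1)\subset J_{n+1}$. The next lemma is an instance of the usual root subgroup argument; compare \cite[\S3]{K}.

\begin{lemma}\label{lem:supp}
Let $W$ be a function on $G_{n+1}$ that transforms on the left under $N_{n+1}$ by $\psi_{n+1}$ or by $\psi_{n+1}^{-1}$. Let $g\in G_n$ be such that $W(\diag(g,1))\neq0$.
\begin{enumerate}
\item[(a)] If $W$ is right $K_{1,n+1}$-invariant, then $v(\det g)\geq0$, with equality only if $g\in N_nK_n$.
\item[(b)] If $W$ is right $J_{n+1}$-invariant, then $v(\det g)\geq-n$, with equality only if $g\in N_n\varpi^{-1}w_nJ_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may multiply $g$ on the left by $N_n$, and on the right by $K_n$ in (a) or by $J_n$ in (b). The group $J_n$ contains the lower triangular Iwahori subgroup. So by the Iwasawa and Bruhat decompositions we may assume that
\[
h:=\diag(g,1)=\sum_{i=1}^{n+1}\varpi^{m_i}E_{i,\sigma(i)},\qquad m_{n+1}=0,
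\]
where the $E_{i,l}$ are the matrix units and $\sigma$ is a permutation fixing $n+1$. In (a) we may take $\sigma$ to be trivial. Pick $y$ with $v(y)=-1$ and $\psi(y)\neq1$. For $1\leq i\leq n$ we have
\[
(1+yE_{i,i+1})\,h=h\,k_i,\qquad k_i:=1+y\varpi^{m_{i+1}-m_i}E_{\sigma(i),\sigma(i+1)}.
\]
Hence $W(hk_i)=\psi(y)^{\pm1}W(h)\neq W(h)$, so $k_i$ does not fix $W$.

In (a), the condition $k_i\notin K_{1,n+1}$ says that $m_i\geq m_{i+1}$. Thus all $m_i\geq0$, and the claim follows.

In (b), let $j:=\sigma^{-1}(1)\leq n$. The condition $k_i\notin J_{n+1}$ says that $m_i\geq m_{i+1}$ for $i\neq j$, and that $m_j\geq m_{j+1}-1$. Thus $m_i\geq0$ for $i>j$ and $m_i\geq-1$ for $i\leq j$, which gives $v(\det g)\geq-j\geq-n$. Equality forces $j=n$ and $m_1=\cdots=m_n=-1$. Then $\varpi g$ is a permutation matrix with last row $(1,0,\ldots,0)$, so it lies in $w_nJ_n$.
\end{proof}

\section{An integral of the newform}\label{sec3}

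We compute $W_{n+1}^-$ on the extremal coset in Lemma \ref{lem:supp}(b). The answer is essentially the root number of $\Pi_{n+1}$. Related expressions for root numbers were found by Kondo and Yasuda \cite{KY} in terms of Hecke eigenvalues, and by Adrian \cite{A}, from the same functional equation, for simple supercuspidal representations.

\begin{lemma}\label{lem:value}
The number $C:=W_{n+1}^-(\diag(\varpi^{-1}w_n,1))$ equals $-\chi(\varpi)q^{\frac{n-1}{2}}$.
\end{lemma}

\begin{proof}
We compare the coefficients of $X$ on the two sides of \eqref{FE1} for $W=W_{n+1}^\circ$.

On the right, put $g=\left(\begin{smallmatrix}t&0\\x&1_{n-1}\end{smallmatrix}\right)$. By Lemma \ref{lem:supp}(a), only $v(t)\geq0$ contributes, and for $v(t)=0$ only $g\in N_nK_n$ contributes. For such $g$ the first column of $g^{-1}\in K_nN_n$ is integral, so $x\in\fo^{n-1}$. Conversely, $t\in\fo^\times$ and $x\in\fo^{n-1}$ give $W(\diag(g,1))=1$. Hence $\Psi(s,W)$ has lowest term $1$. By \eqref{eps}, the coefficient of $X$ on the right is $-\chi(\varpi)q^{1/2}$.

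On the left, the triviality of the central character gives
\[
\widetilde W\begin{pmatrix}t\\&w_n\end{pmatrix}
=W_{n+1}^\circ\left(\begin{pmatrix}w_n\\&t^{-1}\end{pmatrix}w_{n+1}\right)
=W_{n+1}^-\begin{pmatrix}tw_n\\&1\end{pmatrix}.
\]
By Lemma \ref{lem:supp}(b) this vanishes for $v(t)<-1$, and it equals $C$ for $v(t)=-1$. So $\Psi'(1-s,\widetilde W)$ is $Cq^{1-n/2}X$ plus lower powers of $X$, and the coefficient of $X$ on the left is $Cq^{1-n/2}$. Equating the two coefficients proves the lemma.
\end{proof}

\section{The integral of the opposite newforms}\label{sec4}

We now bound the exponents of the Laurent polynomial
\[
P(X):=\frac{Z(s,W_{n+1}^-,W_n^-)}{L(s,\Pi_{n+1}\times\Pi_n)}
\]
from both sides.

\subsection{The lowest term}

\begin{lemma}\label{lem:low}
No power of $X$ below $X^{-n}$ occurs in $P$, and the coefficient of $X^{-n}$ is $Cq^{-n/2}/\#\mathbb P^{n-1}(\mathbb F_q)$.
\end{lemma}

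\begin{proof}
It suffices to prove this for $Z(s,W_{n+1}^-,W_n^-)$. By Lemma \ref{lem:supp}(b), the integrand vanishes for $v(\det g)<-n$, and for $v(\det g)=-n$ it is supported on $\Omega:=N_n\varpi^{-1}w_nJ_n$. It is left $N_n$-invariant and right $J_n$-invariant, so on $\Omega$ it takes the constant value
\[
C\cdot W_n^-(\varpi^{-1}w_n)\cdot q^{n(s-\frac12)}=Cq^{-n/2}X^{-n}.
\]
The group $w_nJ_nw_n^{-1}$ contains the upper triangular matrices of $K_n$. Hence $uak\in\Omega$ exactly when $\varpi a\in A_n\cap K_n$ and $k\in w_nJ_n$. The volume of $N_n\bs\Omega$ is therefore $[K_n:J_n]^{-1}=1/\#\mathbb P^{n-1}(\mathbb F_q)$.
\end{proof}

\subsection{The highest term}

\begin{lemma}\label{lem:high}
No power of $X$ above $X^{-n}$ occurs in $P$.
\end{lemma}

\begin{proof}
Let $d:=\diag(\varpi,1_n)$. The function $\widetilde{W_{n+1}^-}$ is right invariant under the transpose of $J_{n+1}$, which is $d^{-1}J_{n+1}d$. So Lemma \ref{lem:supp}(b) applies to the function $h\mapsto\widetilde{W_{n+1}^-}(hd)$. As $d\in\diag(G_n,1)$ and $v(\det d)=1$, it shows that
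\[
\widetilde{W_{n+1}^-}(\diag(g,1))=0\qquad\text{unless}\qquad v(\det g)\geq1-n.
\]
Consequently the left side of \eqref{FEn}, for $W=W_{n+1}^-$ and $W'=W_n^-$, has degree at most $n-1$ in $X$. By \eqref{eps}, the right side is a nonzero constant times $X^{2n-1}P(X)$. Thus $P$ has degree at most $(n-1)-(2n-1)=-n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lemmas \ref{lem:low} and \ref{lem:high} show that $P$ is a monomial, and Lemma \ref{lem:value} supplies its coefficient:
\[
P(X)=\frac{Cq^{-n/2}X^{-n}}{\#\mathbb P^{n-1}(\mathbb F_q)}
=-\frac{\chi(\varpi)\,q^{ns-\frac12}}{\#\mathbb P^{n-1}(\mathbb F_q)}.
\]
This is the asserted formula. The statement about $s=\frac12$ follows because the $L$-factor has no zero or pole there, by \S\ref{sec:factors}. \qed

\begin{remark}
The constant $-\chi(\varpi)$ in Theorem \ref{thm:main} is the root number $\varepsilon(\frac12,\Pi_{n+1})$. The parameter of $\Pi_n$ enters the computation of $P$ only through the exponent $2n-1$ in \eqref{eps}, which explains why $P$ does not depend on $\xi$. The unitarity of the characters in \eqref{param} was used only for the statement about $s=\frac12$.
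\end{remark}

\begin{thebibliography}{JPSS83}

\bibitem[A13]{A}
M.~Adrian, \emph{On the local constants of simple supercuspidal representations of $\GL(n,F)$}, arXiv:1307.4777.

\bibitem[BKL20]{BKL}
A.~R.~Booker, M.~Krishnamurthy, and M.~Lee, \emph{Test vectors for Rankin--Selberg $L$-functions}, J. Number Theory \textbf{209} (2020), 37--48.

\bibitem[DZ]{DZ}
D.~Disegni and W.~Zhang, \emph{Gan--Gross--Prasad cycles and derivatives of $p$-adic $L$-functions}, arXiv:2410.08401.

\bibitem[HT01]{HT}
M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. \textbf{151}, Princeton Univ. Press, 2001.

\bibitem[H00]{H}
G.~Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000), 439--455.

\bibitem[J12]{J}
H.~Jacquet, \emph{A correction to ``Conducteur des repr\'esentations du groupe lin\'eaire''}, Pacific J. Math. \textbf{260} (2012), 515--525.

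\bibitem[JPSS81]{JPSS81}
H.~Jacquet, I.~I.~Piatetski-Shapiro, and J.~Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981), 199--214.

\bibitem[JPSS83]{JPSS}
H.~Jacquet, I.~I.~Piatetski-Shapiro, and J.~Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem[K26]{K}
M.~Karameris, \emph{Parahoric spherical Whittaker functions}, arXiv:2610.40021.

\bibitem[KY12]{KY}
S.~Kondo and S.~Yasuda, \emph{Local $L$ and epsilon factors in Hecke eigenvalues}, J. Number Theory \textbf{132} (2012), 1910--1948.

\bibitem[LZ26]{LZ}
D.~Liu and L.~Zhang, \emph{Rankin--Selberg integrals of opposite conductor--one newforms}, arXiv:2609.11045.

\bibitem[M13]{Matringe}
N.~Matringe, \emph{Essential Whittaker functions for $GL(n)$}, Doc. Math. \textbf{18} (2013), 1191--1214.

\bibitem[M14]{Miyauchi}
M.~Miyauchi, \emph{Whittaker functions associated to newforms for $\GL(n)$ over $p$-adic fields}, J. Math. Soc. Japan \textbf{66} (2014), 17--24.

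\bibitem[NPS14]{NPS}
P.~D.~Nelson, A.~Pitale, and A.~Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. \textbf{27} (2014), 147--191.

\bibitem[T79]{T}
J.~Tate, \emph{Number theoretic background}, in: Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}
\end{document}
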